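\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\WW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\pr}{\mathrm{pr}}

\title{Hermitian tensors and points on Jacobians of genus one curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
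\maketitle
{\small\tableofcontents}

\section{Introduction}

Birch and Swinnerton-Dyer \cite{BSD} performed $2$-descent on elliptic curves by listing orbits of binary quartic forms. Half a century later, Bhargava and Ho \cite{BH} placed this example in a table of twenty coregular representations whose orbits describe genus one curves with additional structure. Eight lines of that table concern spaces of equations for the curves themselves. The other twelve form two series: the Hermitian variants of $2\times2\times2\times2$ hypercubes \cite[Theorems 2.1 and 2.8]{BH}, and those of $3\times3\times3$ Rubik's cubes \cite[Theorems 3.1 and 3.5]{BH}.

These parametrizations are proved for smooth curves over fields of characteristic not $2$ or $3$. In the five smallest cases the additional structure is a collection of points on the Jacobian. In the other seven it consists of vector bundles, or of a map to a flag variety, subject to an open condition defined by means of the inverse construction. For the exceptional groups, in particular, this does not say how many orbits lie over a given curve.

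In this article we classify the tensors in all twelve cases over an \emph{arbitrary base scheme}, allowing the curve to acquire nodes and cusps in any characteristic. The answer has the same shape in every case. A tensor is a genus one curve with a line bundle, together with a point of the Jacobian \emph{whose coordinates lie in an algebra}, twisted by the period-index obstruction. No open condition is imposed on these data. The algebras are listed in Table~\ref{tab}.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c|c}
Line of \cite{BH} & $n$ & $W$ & Type of $G$ & Algebra $A$ & $H$\\ \hline
6 & 2 & $\Sym_3(2)$ & $A_1$ & $\Z$ & $1$\\
4 & 2 & $2\otimes\Sym_2(2)$ & $A_1^2$ & $\Z\times\Z$ & $1$\\
3 & 2 & $2\otimes2\otimes2$ & $A_1^3$ & $\Z^3$ & $1$\\
8 & 2 & $2\otimes\wedge^2(4)$ & $A_1A_3$ & $\Z\times M_2$ & $\PGL_2$\\
10 & 2 & $\wedge^3_0(6)$ & $C_3$ & $H_3(\Z)$ & $\mathrm{SO}_3$\\
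9 & 2 & $\wedge^3(6)$ & $A_5$ & $H_3(\Z\times\Z)=M_3$ & $\PGL_3$\\
11 & 2 & $32$ & $D_6$ & $H_3(M_2)$ & $\mathrm{PGSp}_6$\\
12 & 2 & $56$ & $E_7$ & $H_3(\mathbb O)$ & $F_4$\\ \hline
15 & 3 & $\Sym_2(3)$ & $A_2$ & $\Z$ & $1$\\
14 & 3 & $3\otimes3$ & $A_2^2$ & $\Z\times\Z$ & $1$\\
17 & 3 & $\wedge^2(6)$ & $A_5$ & $M_2$ & $\PGL_2$\\
18 & 3 & $27$ & $E_6$ & $\mathbb O$ & $G_2$
\end{tabular}
\caption{The representations $\Z^n\otimes W$ of $\GL_n\times G$. The algebra $A$ is a cubic Jordan algebra if $n=2$ and a composition algebra if $n=3$, and $H$ is a group of automorphisms of $A$. Here $\mathbb O$ is the split octonion algebra, $H_3$ denotes Hermitian $3\times3$ matrices, and $\mathrm{SO}_3=\{g\in\SL_3:gg^t=1\}$.}\label{tab}
\end{table}

For example, let the Jacobian be $y^2=x^3+a_4x+a_6$. When $n=2$, the points in question are $(X,\lambda X+\mu)$, where $\lambda,\mu$ are scalars and $X\in A$ has characteristic polynomial $x^3+a_4x+a_6-(\lambda x+\mu)^2$. For $A=\Z^3$ this is a triple of collinear points, as in \cite{BH}; in line 12, $X$ lies in an Albert algebra. When $n=3$, the points are $(r,X)$, where $r$ is a scalar and $X$ has characteristic polynomial $y^2-r^3-a_4r-a_6$. For $A=\Z\times\Z$ this is a pair of opposite points; in line 18, $X$ is an octonion. The coefficients $\lambda,\mu,a_4,a_6$ and $r,a_4,a_6$ account for the degrees $2,6,8,12$ and $6,12,18$ of the invariants in \cite{BH}.

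As an application we determine the rational orbits for the split groups $E_6$ and $E_7$ over every field. Off a discriminant locus, they correspond exactly to a curve, a line bundle and a line section of the Jacobian. In contrast with hypercubes and Rubik's cubes, \emph{no period-index condition appears}.

\medskip\noindent\emph{Earlier work.}
Equations of genus one curves in all characteristics are treated in \cite{ARVT,CFS}. For hypercubes and Rubik's cubes, formulations over base schemes go back to Ho's thesis \cite{Ho} (see also \cite[\S4.5]{BH}), and Fisher and Radi\v cevi\'c \cite{FR} give formulas for the Jacobian and its marked points in all characteristics, with minimisation algorithms. The Lie-theoretic constructions of Thorne \cite{Th} and Laga--Romano \cite{LR} apply in characteristic zero to spaces with finite generic stabilizers, which excludes lines 8, 9, 11, 12, 17 and 18. For prehomogeneous analogues, see Wood \cite{Wo}, Pollack \cite{Po} and Kato--Yukie \cite{KY}.

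Our normal form in degree $3$ extends the determinantal and Pfaffian representations of Weierstrass cubics found by Vinnikov \cite{Vi}, Buckley--Ko\v sir \cite{BK} and Buckley \cite{Bu}; see \cite{Is} for determinantal representations over general fields. The construction of a tensor by multiplying sections follows \cite{BH}, and the covariant $\rho$ of \S\ref{sec:deg2} is Pollack's lifting law \cite{Po}. The module $W_D$ of \S\ref{sec:geom} is, in degree $2$, a space of twisted cubes in the sense of Gan--Savin \cite{GS}. The application to $E_6$ and $E_7$ uses the Skolem--Noether theorem of \cite{PST,Pe}.

\medskip\noindent\emph{Outline.}
Sections \ref{sec:I} and \ref{sec:II} state the results. Sections \ref{sec:deg3} and \ref{sec:deg2} establish normal forms for tensors whose curve is given by a Weierstrass equation. Section \ref{sec:bij} passes to arbitrary curves, and Section \ref{sec:spec} specializes to fields.

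\section{Main results I: Tensors over an arbitrary base}\label{sec:I}

\subsection{Genus one curves from tensors}

Fix a line of Table~\ref{tab}. The lattice $W=W(A)$ and the split reductive group scheme $G\subset\GL(W)$ are recalled in \S\ref{sec:hm} and \S\ref{sec:hc}. We take $G$ to be the connected group of similitudes, so that in lines 3 and 14 the orbits are those of $\GL_2^4$ and $\GL_3^3$.

A \emph{tensor} over a scheme $S$ consists of a vector bundle $V$ of rank $n$, a $G$-torsor with associated twist $\WW$ of $W$, and a section $\phi$ of $V\otimes\WW$. Over a ring $R$, the isomorphism classes with trivial $V$ and trivial torsor are the $\GL_n(R)\times G(R)$-orbits on $R^n\otimes W$.

If $n=3$, the norm of $\phi$ cuts out $C\subset\mathbb P(V^\vee)$. If $n=2$, the quartic invariant of $W$ gives a double cover $C\to\mathbb P(V^\vee)$, defined by \eqref{F} below. We put $L=\OO_C(1)$, and call $\phi$ \emph{admissible} if the geometric fibres of $C$ are integral curves. The nondegenerate tensors of \cite{BH} are admissible.

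Throughout, a pair $(C,L)$ consists of a flat, proper, finitely presented family $C\to S$ of geometrically integral curves of arithmetic genus one, and a line bundle $L$ of degree $n$. We write $V=H^0(C,L)$. By Riemann--Roch and base change, such a pair is locally given by a ternary cubic $f=0$, or by an equation $y^2+h(x,z)y=g(x,z)$ with $\deg h=2$ and $\deg g=4$.

\subsection{Points with coordinates in an algebra}

Let $E$ be the compactified Jacobian of $C$, which parametrizes torsion-free sheaves of rank one and degree zero. If $O$ is a section of the smooth locus, then $(C,O)$ is a Weierstrass curve, and $P\mapsto I_{-P}(O)$ is an isomorphism $C\to E$ \cite[Theorem 8.8]{AK}. Here $I_{-P}$ is the ideal of the image of $P$ under the Weierstrass involution. In general, therefore, $E$ locally has an equation
\begin{equation}\label{wei}
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6 .
\end{equation}
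A \emph{line section} is a divisor $D\subset E$ given locally by $x=r$ if $n=3$, and by $y=\lambda x+\mu$ if $n=2$. Its degree is $k=5-n$. Locally $\OO_D=\OO_S[\xi]/(\chi)$ with $\chi$ monic, where $\xi=y$ if $n=3$ and $\xi=x$ if $n=2$. We call $(C,L,D)$ a \emph{triple}.

An \emph{$A$-point} of $D$ is a unital homomorphism $\OO_D\to A\otimes\OO_S$ preserving norms. Locally it is just an element $X$ with characteristic polynomial $\chi$. A \emph{form} of $A$ means its twist by an fppf $H$-torsor.

\subsection{Orbit classification}

Using $\OO_D$ in place of $A$ gives a module $W(\OO_D)$, of rank $9$ if $n=3$ and $8$ if $n=2$. An $A$-point $X$ induces a map $\iota_X:W(\OO_D)\to W\otimes\OO_S$, entry by entry.

In \S\ref{sec:geom} we attach to every triple a vector bundle $W_D$ on $S$ and a section $\phi_D$ of $V\otimes W_D$. They are built from a \emph{Poincar\'e sheaf}, meaning a sheaf on $C\times_SD$ that represents the inclusion $D\to E$. A \emph{frame} is such a sheaf together with certain trivializations, and it identifies $W_D$ with $W(\OO_D)$. Frames exist \'etale locally on $S$.

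A \emph{twisted $A$-point} is a $G$-torsor together with a linear map $\iota:W_D\to\WW$ that, fppf locally, equals some $\iota_X$ in some frame and some trivialization of the torsor.

\begin{thm}\label{main}
Fix a line of Table~\ref{tab}, and let $S$ be any scheme.
\begin{enumerate}
\item[\rm(a)] Every admissible tensor over $S$ determines a triple $(C,L,D)$.
\item[\rm(b)] For every triple over $S$, the rule $\iota\mapsto\iota(\phi_D)$ is an equivalence from the groupoid of twisted $A$-points to the groupoid of tensors with that triple.
\item[\rm(c)] A frame identifies these groupoids with the groupoid of pairs $(A',X)$, where $A'$ is a form of $A$ and $X$ is an $A'$-point of $D$.
\end{enumerate}
All of this is compatible with base change, so {\rm(a)} and {\rm(b)} give an isomorphism of stacks over $\Z$.
\end{thm}

Thus, over an algebraically closed field $K$ of any characteristic, the admissible orbits correspond to triples together with an $H(K)$-orbit of elements of $A\otimes K$ having characteristic polynomial $\chi$.

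We do not classify tensors with reducible or nonreduced curves. Remark~\ref{sharp} shows that the theorem cannot be extended to them as it stands.

\section{Main results II: Orbits over a field}\label{sec:II}

\subsection{Hypercubes and Rubik's cubes}

Over a field $K$, a frame exists exactly when a Poincar\'e sheaf does, and we then call $D$ \emph{unobstructed}. The obstruction lies in $\mathrm{Br}(D)$, and vanishes if $C$ has a smooth $K$-point. If $C$ is smooth and $D$ is a sum of $K$-points, then $D$ is unobstructed exactly when these points lie in the period-index subgroup of \cite{BH}.

\begin{thm}\label{classical}
In lines $3,4,6,14,15$, admissible tensors over any scheme are equivalent to quadruples $(C,L,D,X)$ with $X$ an $A$-point of $D$. Over any field $K$, the admissible $\GL_n(K)\times G(K)$-orbits on $K^n\otimes W$ correspond to the isomorphism classes of quadruples with $D$ unobstructed.
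\end{thm}

For smooth $C$, the pair $(D,X)$ amounts to the following nonzero points of $E$: three points with sum zero (line 3), two points with $P_1+2P_2=0$ (line 4), a point of order $3$ (line 6), one point (line 14), or a point of order $2$ (line 15). So we recover \cite[Theorems 2.1, 2.3, 2.4, 3.1, 3.3]{BH} without the hypothesis on the characteristic.

\subsection{The exceptional spaces}

\begin{thm}\label{exc}
Let $K$ be any field. In line $12$ (the space $K^2\otimes K^{56}$) and in line $18$ (the space $K^3\otimes K^{27}$), the admissible $\GL_n(K)\times G(K)$-orbits for which $D$ is \'etale are in bijection with the isomorphism classes of all triples $(C,L,D)$ over $K$ with $D$ \'etale.
\end{thm}

The hypothesis on $D$ is necessary. If $K$ is algebraically closed and $\chi$ has a repeated root, then there are both diagonalizable and nondiagonalizable $X$, and hence several orbits.

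\subsection*{Preliminaries and notation}

From now on, ``locally'' means fppf locally on the base, $R$ is a commutative ring, and we suppress base change from the notation. Identities on a scheme flat over $\Z$ may be checked over $\Q$. We write $\nu$ for the multiplier of a similitude, and $G^1=\ker\nu$.

Our reference for cubic Jordan algebras is \cite{GPR}. Such an algebra $J$ has a norm $N$, an adjoint $\sharp$ with linearization $\times$, and linear and bilinear traces $T$. They satisfy
\begin{gather*}
v^{\sharp\sharp}=N(v)v,\qquad \partial_wN(v)=T(v^\sharp,w),\qquad 1\times v=T(v)-v,\\
v^\sharp\times(v\times w)=N(v)w+T(v^\sharp,w)v.
\end{gather*}
We put $U_vw=T(v,w)v-v^\sharp\times w$. The form $T$ may be degenerate at $2$ or $3$. In line 4 the norm is $x_1x_2^2$.

For each of the eight cubic algebras in Table~\ref{tab}, let $\Gamma\subset\GL(J)$ be the split reductive group scheme whose generic fibre is the connected group of norm similitudes. For $h\in\Gamma$ put $h^\sharp v=T(v)(h1)^\sharp-h1\times hv$. Then
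\[
h^\sharp(v^\sharp)=(hv)^\sharp,\qquad (h^\sharp v)^\sharp=\nu(h)\,h(v^\sharp),\qquad T(hv,h^\sharp w)=\nu(h)T(v,w).
\]

\begin{lemma}\label{jordan}
{\rm(a)} The group $\Gamma$ is locally transitive on invertible elements.

{\rm(b)} Let $j,j':J_1\to J_2$ be linear maps of cubic Jordan algebras with $j(1)=1$, $N\circ j=N$ and $j'(v^\sharp)=(jv)^\sharp$. Then $j'=j$, and $j$ is a homomorphism.
\end{lemma}

\begin{proof}
(a) Transitivity on geometric points is clear for the first four algebras. For the others it is the classical diagonalization of invertible Hermitian matrices; for symmetric matrices in characteristic $2$, one uses that the size is odd. The orbit map from $\Gamma$ to $\{N\ne0\}$ is thus a surjection of smooth $\Z$-schemes. It is flat in each characteristic by generic flatness and homogeneity, hence flat.

(b) We have $j'(1)=1$ and $T(jv)=T(v)$. Applying $j'$ to $1\times v=T(v)-v$ gives $j'=j$. So $j$ preserves $1$, $N$ and $\sharp$.
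\end{proof}

\section{Representations associated to degree 3 line bundles}\label{sec:deg3}

\subsection{Hermitian matrices}\label{sec:hm}

Here $A$ has norm $n_A$ and trace $t_A$, and $W=H_3(A)$. Write $v=\sum c_ie_i+\sum u_i[jl]$, where $(i,j,l)$ runs over the cyclic permutations of $(1,2,3)$. Then
\begin{align*}
N(v)&=c_1c_2c_3-\textstyle\sum c_in_A(u_i)+t_A(u_1u_2u_3),\\
v^\sharp&=\textstyle\sum(c_jc_l-n_A(u_i))e_i+\sum(\overline{u_ju_l}-c_iu_i)[jl].
\end{align*}
We take $G=\Gamma(W)$, and let $H$ consist of the automorphisms of $A$ whose entrywise action lies in $G$.

The group $G$ contains the congruences by $\GL_3$, and $G^1$ contains the elementary operations $v\mapsto(1+aE_{ij})v(1+\bar aE_{ji})$ for $a\in A$. The map $g\mapsto g^\sharp$ permutes the elementary operations, and likewise the congruences by $\SL_3$. There is also a subgroup $\Theta\subset G^1$ that fixes each $e_i$, preserves each $A[jl]$, and is locally transitive on pairs $(u_1,u_2)$ of elements of norm one. For associative $A$, take congruences by diagonal matrices with entries of norm one. For $A=\mathbb O$, take the group $\mathrm{Spin}_8$ of related triples, whose quotient by $G_2$ is the product of two unit spheres \cite{AG}.

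\begin{lemma}\label{coord}
A unital homomorphism $H_3(A_1)\to H_3(A_2)$ of cubic Jordan algebras that preserves each $e_i$ preserves the off-diagonal spaces. If it also preserves $1[23]$ and $1[31]$, then it is induced entrywise by a norm-preserving homomorphism $A_1\to A_2$.
\end{lemma}

\begin{proof}
The off-diagonal spaces are Peirce spaces for the $e_i$. So the homomorphism acts on them by maps $j_1,j_2,j_3$, and the formula for $\sharp$ shows that these preserve norms and that $\overline{j_3(\overline{ab})}=j_1(a)j_2(b)$. If $j_1(1)=j_2(1)=1$, it follows that $j_1=j_2$ is multiplicative. It preserves $1$ and the norm, hence conjugation, and so $j_3=j_1$.
\end{proof}

\begin{lemma}\label{frame3}
Let $\Lambda=R[\xi]/(\chi)$ be quadratic, and let $g_0\in\GL_3(\Lambda)$ act on $H_3(\Lambda)$ by congruence. For each $A$-point $X$, there locally exist $g\in G$ and an $A$-point $X'$ with $\iota_Xg_0=g\,\iota_{X'}$.
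\end{lemma}

\begin{proof}
Locally $g_0$ is a product of elementary matrices, elements of $\GL_3(R)$, and matrices $\diag(1,1,u)$ with $u$ of norm one. For the first two kinds take $X'=X$. For the third, choose $g\in\Theta$ such that $g^{-1}\iota_Xg_0$ preserves $1[23]$ and $1[31]$. This map is a homomorphism by Lemma~\ref{jordan}(b), so Lemma~\ref{coord} applies.
\end{proof}

\subsection{Normal forms}

Write the Weierstrass equation \eqref{wei} as the cubic form
\[
f=x^3+a_2x^2z+a_4xz^2+a_6z^3-y^2z-a_1xyz-a_3yz^2 .
\]
For $r\in R$, $X\in A$ and a linear form $\ell(x,y,z)$, put
\begin{equation}\label{nf3}
\phi_X=\begin{pmatrix}z&0&x\\0&rz-x&y-zX\\x&y-z\bar X&\ell\end{pmatrix}.
\end{equation}
Then $N(\phi_X)=(x-rz)(x^2-z\ell)-z\,n_A(y-zX)$. If $N(\phi_X)=f$, then $X$ is an $A$-point of $D=\{x=r\}$. Conversely, for every such $A$-point, the form $f+z\,n_A(y-zX)-(x-rz)x^2$ is divisible by $z$ and by $x-rz$. So there is a unique $\ell$ with $N(\phi_X)=f$.

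\begin{prop}\label{normal3}
Every $\phi\in R^3\otimes W$ with $N(\phi)=f$ is locally $G^1$-equivalent to some $\phi_X$. An element $g\in G^1(R)$ carries $\phi_X$ to $\phi_{X'}$ if and only if the line sections agree, $g\in H(R)$, and $gX=X'$.
\end{prop}

\begin{proof}
We begin with a reduction step. Suppose that $v^\sharp=0$ and that $T(v,w)$ is a unit for some $w$. Locally, either a diagonal entry of $v$ is a unit, or $t_A(u_ia)$ is a unit for some $i$ and $a$. In the second case an elementary operation makes a diagonal entry a unit. Move that entry to position $(1,1)$ and clear its row. The equation $v^\sharp=0$ then forces $v$ to be a multiple of $e_1$, and a diagonal matrix in $\SL_3$ takes it to $-e_1$. If $v$ lies in the lower right $2\times2$ block, the same procedure on the indices $2,3$ takes it to $-e_2$.

Write $\phi=x\phi_1+y\phi_2+z\phi_3$. The coefficients of $y^3$, $xy^2$ and $y^2z$ in $f$ give
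\[
N(\phi_2)=0,\qquad T(\phi_2^\sharp,\phi_1)=0,\qquad T(\phi_2^\sharp,\phi_3)=-1.
\]
So we may assume that $\phi_2^\sharp=-e_1$. Then the $(1,1)$ entry of $\phi$ is $z$. Moreover $\phi_2=e_1\times(\phi_2\times\phi_3)$ lies in the lower block. Clearing the first row of $\phi_3$ does not change $\phi_2$, and leaves
\[
\phi=ze_1+xw+\beta(x,y,z),\qquad w=u_2[31]+u_3[12],
\]
with $\beta$ in the lower block. Hence $f=z\det\beta+x^2T(w^\sharp,\beta)$, and so $T(w^\sharp,\beta(x,y,0))=x$.

The element $w^\sharp$ lies in the lower block and has zero adjoint, so we may assume that $w^\sharp=-e_2$. This says that $n_A(u_2)=1$ and $u_2u_3=0$, whence $u_3=0$. The $(2,2)$ entry of $\beta$ is now $rz-x$ for some $r$. Adding a multiple of the second row and column to the third removes $x$ from the $(2,3)$ entry, which becomes $yu_1-zX$. The coefficient of $y^2z$ gives $n_A(u_1)=1$. An element of $\Theta$ makes $u_1=u_2=1$, and we have reached \eqref{nf3}.

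Now suppose that $g\phi_X=\phi_{X'}$. Each of the following identities holds for both tensors, and gives the stated conclusion.
\begin{itemize}
\item From $\phi_2^\sharp=-e_1$ and $U_{\phi_3}e_1=e_1$, we see that $g^\sharp$ and $g$ fix $e_1$. So $g$ commutes with the projection $P(v)=e_1\times(e_1\times v)$ onto the lower block.
\item From $\phi_1-P\phi_1=1[31]$, we see that $g$ fixes $1[31]$. So $g^\sharp$ fixes $e_2=-(1[31])^\sharp$.
\item From $U_{P\phi_1}e_2=e_2$, we see that $g$ fixes $e_2$.
\end{itemize}
Also $g$ fixes $e_3=e_1\times e_2$, so it is an automorphism by Lemma~\ref{jordan}(b). By Lemma~\ref{coord} it fixes the off-diagonal part $1[23]$ of $\phi_2$, and therefore lies in $H(R)$. Comparing entries gives $r=r'$ and $gX=X'$. The converse is clear.
\end{proof}

\section{Representations associated to degree 2 line bundles}\label{sec:deg2}

\subsection{Hermitian cubes}\label{sec:hc}

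Here we write $J$ for $A$, and $W=\Z\oplus J\oplus J\oplus\Z$. For $v=(a,b,c,d)$ put
\begin{gather}
\langle v,v'\rangle=ad'-T(b,c')+T(c,b')-da',\qquad p(v)=ad-T(b,c),\nonumber\\
F(v,y)=y^2-p(v)y+T(b^\sharp,c^\sharp)-aN(c)-dN(b).\label{F}
\end{gather}
Let $\delta=2y-p(v)$. The discriminant $q(v)=\delta^2-4F$ is the quartic invariant of \cite{BH}, and the curve of a tensor is $F(\phi,y)=0$.

Let $G\subset\GL(W)$ be the split reductive group scheme whose generic fibre is the connected group of similitudes of $\langle\,,\rangle$ and $q$, with multipliers $\nu$ and $\nu^2$; see \cite{Kr,Po,GPR}. It has opposite parabolic subgroups with Levi factor $\Gm\times\Gamma$. Here $\Gm$ acts by scalars, and $h\in\Gamma$ acts by $(a,hb,h^\sharp c,\nu(h)d)$. The unipotent radicals consist of the maps
\[
\tau_+(u)v=\bigl(a,\ b+au,\ c+b\times u+au^\sharp,\ d+T(c,u)+T(b,u^\sharp)+aN(u)\bigr),\qquad u\in J,
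\]
and of their conjugates $\tau_-(u)$ under $(a,b,c,d)\mapsto(d,c,b,a)$. Let $H$ be the stabilizer of $1$ in $\Gamma$. It acts by automorphisms, by Lemma~\ref{jordan}(b).

\begin{lemma}\label{levi}
If $g\in G(R)$ preserves the line through $(0,0,0,1)$, and carries some vector $(1,0,*,*)$ to a vector of the same shape, then $g\in\Gamma(R)$.
\end{lemma}

\begin{proof}
The big cell is the open set where the last coordinate of $g(0,0,0,1)$ is invertible. So $g=\tau_-(u')\,\alpha h\,\tau_+(u)$, with $\alpha$ a scalar and $h\in\Gamma$. The first hypothesis gives $u'=0$, and the second gives $\alpha=1$ and $u=0$.
\end{proof}

Define $\rho(v,y)=(\rho_a,\rho_b,\rho_c,\rho_d)$ by
\[
\rho(v,y)=yv+\bigl(N(b),\ c\times b^\sharp-ac^\sharp,\ db^\sharp-b\times c^\sharp-p(v)c,\ -N(c)-p(v)d\bigr).
\]
Differentiating \eqref{F} gives
\begin{equation}\label{grad}
\langle\rho,v'\rangle=-\partial_{v'}F+\delta\,\bigl(T(c,b')-da'\bigr),
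\end{equation}
and hence $2\langle\rho,v'\rangle=\delta\langle v,v'\rangle+\frac12\partial_{v'}q$.

Call a linear map $\iota:W(J_1)\to W(J_2)$ over $R$ a \emph{similitude} if it multiplies $\langle\,,\rangle$ by a unit $\nu$, and if there is a quadratic form $t_\iota$ such that $y'=\nu y+t_\iota(v)$ satisfies
\[
F(\iota v,y')=\nu^2F(v,y),\qquad \rho(\iota v,y')=\nu\,\iota\rho(v,y).
\]
The second equation determines $t_\iota$, because $\iota$ is nonzero on every fibre. So this is a local property, and a similitude identifies the curve of $\phi$ with that of $\iota\phi$.

Every $g\in G$ is a similitude, with $t_g(v)=\frac12(p(gv)-\nu p(v))$. Indeed, $q(gv)=\nu^2q(v)$ shows that the square of $p(gv)-\nu p(v)$ vanishes modulo $2$, and $G_{\mathbb F_2}$ is reduced; so $t_g$ is integral. The two equations then follow from the formulas for $4F$ and $2\langle\rho,v'\rangle$. Note that $t_h=0$ for $h\in\Gamma$.

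On the hypersurface $F=0$ we have
\begin{equation}\label{rhoval}
\rho\bigl((1,0,c,d),y\bigr)=\bigl(y,\ -c^\sharp,\ (y-d)c,\ -(y-d)^2\bigr),\qquad N(c)=y(y-d).
\end{equation}
This is generically a multiple of $\tau_-(u)(0,0,0,1)$, with $u=c/(d-y)$. The $G$-translates of the vectors $(1,0,c,d)$ are dense. So over $\Q$ the covariant $\rho$ takes values in the closure of the orbit of $(0,0,0,1)$, and on all of $F=0$ we obtain
\begin{equation}\label{rank1}
\rho_d\rho_b=\rho_c^\sharp,\qquad \rho_d^2\rho_a=N(\rho_c).
\end{equation}
The first equation also holds for $\rho(v,p(v)-y)=\rho-\delta v$. Subtracting, and cancelling the nonzerodivisor $\delta$, gives
\begin{equation}\label{polar}
\rho_c\times c-\rho_db-d\rho_b=\delta\,(c^\sharp-db).
\end{equation}

\begin{lemma}\label{frame2}
Let $\Lambda=R[\xi]/(\chi)$ be cubic, and put $\sigma(\alpha,\beta)=(N(\alpha),\alpha^\sharp\beta,\alpha\beta^\sharp,N(\beta))$. There is a unique action of $\GL_2(\Lambda)$ on $W(\Lambda)$ for which the polynomial map $\sigma:\Lambda^2\to W(\Lambda)$ is equivariant, and it is by similitudes. For $g_0\in\GL_2(\Lambda)$ and a $J$-point $X$, there locally exist $g\in G$ and a $J$-point $X'$ with $\iota_Xg_0=g\,\iota_{X'}$.
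\end{lemma}

\begin{proof}
The values of $\sigma$ span $W(\Lambda)$ after base extension, which gives uniqueness. Locally $g_0$ is a product of elementary matrices and a matrix $\diag(1,u)$. The former act by $\tau_\pm$, and the latter acts by $(a,ub,u^\sharp c,N(u)d)$. Under the regular representation $\Lambda\subset M_3$, these maps are restrictions of elements of the group $G$ of line 9, so they are similitudes.

For elementary matrices we may take $X'=X$. For $\diag(1,u)$, choose $h\in\Gamma$ locally with $h1=u(X)$. Then $h^{-1}\iota_Xg_0$ sends $(a,b,c,d)$ to $(a,jb,j'c,d)$, with $j,j'$ as in Lemma~\ref{jordan}(b). So it equals $\iota_{X'}$ for $X'=j(\xi)$.
\end{proof}

\subsection{Normal forms}

Homogenize \eqref{wei} as
\[
f=y^2+a_1xzy+a_3z^2y-z(x^3+a_2x^2z+a_4xz^2+a_6z^3).
\]
We consider pairs $(\phi,t)$, where $\phi=x\phi_1+z\phi_2\in R^2\otimes W$ and $t$ is a binary quadratic form with $F(\phi,y+t)=f$. The group $G^1$ acts on them by $g(\phi,t)=(g\phi,t+t_g(\phi))$.

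Given a line section $D$, put $\eta=y-\lambda xz-\mu z^2$. Then $f=\eta^2-zd\eta-z\chi(x,z)$ for a unique linear form $d$, where $\chi$ has been homogenized. So each $J$-point $X$ of $D$ gives such a pair, namely
\begin{equation}\label{nf2}
\phi_X=(z,\ 0,\ x-zX,\ d),\qquad y+t=\eta .
\end{equation}

\begin{prop}\label{normal2}
Every pair $(\phi,t)$ is locally $G^1$-equivalent to one of the form \eqref{nf2}. An element $g\in G^1(R)$ carries the pair for $X$ to the pair for $X'$ if and only if the line sections agree, $g\in H(R)$, and $gX=X'$.
\end{prop}

\begin{proof}
Let $y_0=t(1,0)$ and $\rho_0=\rho(\phi_1,y_0)$. At the origin $(x,z,y)=(1,0,0)$ we have $f=\partial_yf=\partial_xf=0$ and $\partial_zf=-1$. Thus $F$ and $\delta$ vanish at $(\phi_1,y_0)$, and \eqref{grad} gives
\[
\langle\rho_0,\phi_1\rangle=0,\qquad\langle\rho_0,\phi_2\rangle=1 .
\]
The last coordinate of $\tau_+(u)\rho_0$ is $\langle(1,-u,u^\sharp,-N(u)),\rho_0\rangle$. The vectors on the left span $W$ over any infinite field, so locally we can make this coordinate a unit. By \eqref{rank1}, some $\tau_-(u)$ then carries $\rho_0$ to $(0,0,0,*)$. The torus $(\alpha^{-3}a,\alpha^{-1}b,\alpha c,\alpha^3d)$ lies in $G^1$, and locally makes $\rho_0=(0,0,0,-1)$. Now the first coordinate of $\phi_2$ is $1$, and after applying some $\tau_+(u)$ we have $\phi_2=(1,0,*,*)$.

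Write $\phi_1=(a,b,c,d_1)$. The equation $\langle\rho_0,\phi_1\rangle=0$ gives $a=0$, and \eqref{polar} gives $b=0$. So $y_0^2=F(\phi_1,y_0)=0$, and
\[
(0,0,0,-1)=\rho_0=(0,0,y_0c,\ y_0d_1-N(c)).
\]
Hence $c$ is invertible, $y_0=0$, and $N(c)=1$. Choose $h\in\Gamma$ locally with $h(c^\sharp)=1$. Then $\nu(h)=1$ and $h^\sharp c=1$. After applying $h$, the pair has the form \eqref{nf2}, since $t(1,0)=0$. Comparing $F(\phi,\eta)$ with $f$ shows that $X$ has characteristic polynomial $\chi$.

Suppose that $g$ carries one normal form to another. It fixes $\rho_0=(0,0,0,-1)$ and preserves the shape of $\phi_2$, so $g=h\in\Gamma$ by Lemma~\ref{levi}. From $\phi_1$ we get $h^\sharp1=1$, whence $h1=1$ and $h\in H$. Finally $t_h=0$, so the line sections agree, and $hX=X'$. The converse is clear.
\end{proof}

\section{Genus one curves with a line section of the Jacobian}\label{sec:bij}

\subsection{Geometric construction}\label{sec:geom}

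Let $(C,L,D)$ be a triple, $\Lambda=\OO_D$, and $\pr:C\times_SD\to C$ the projection. If $C$ has a smooth section $O$, we identify $C$ with $E$. A Poincar\'e sheaf is then $\LL=I(O)$, where $I$ is the ideal of the graph of $-1:D\to C$. Any other differs from it by a line bundle on $D$. Since $-D$ is a Cartier divisor in $|kO|$, the sequence
\[
0\to\pr_*I\to\OO_C\otimes\Lambda\to\OO_{-D}\to0
\]
shows that $\pr_*\LL$ is locally free of rank $k$, and that its determinant is trivial locally on $S$. Also $M=H^0(C\times_SD,\LL\otimes L)$ is locally free of rank $n$ over $\Lambda$.

A \emph{frame} consists of:
\begin{itemize}
\item a Poincar\'e sheaf $\LL$ and a $\Lambda$-basis $m=(m_1,\dots,m_n)$ of $M$;
\item a trivialization $\theta$ of $\det(\pr_*\LL)\otimes(\det\Lambda)^{-1}$;
\item a scale for the equation of $C$. For $n=3$ this is a choice of $f\in\Sym^3V$. For $n=2$ it is the class of the coordinate $y$, which identifies $H^0(L^3)/\Sym^3V$ with $V$.
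\end{itemize}

Each $m_i$ gives a map $\OO_C\otimes\Lambda\to\pr_*\LL\otimes L$ of bundles of rank $k$. Using $\theta$, its determinant is an element $N(m_i)\in H^0(L^k)$, and its adjugate applied to $m_j$ is an element $m_i^*m_j\in\Lambda\otimes H^0(L^k)$. Over the smooth locus of $C$, which is schematically dense, $\LL$ is invertible. There $m_i^*$ is the ordinary adjoint $m_i^\sharp$ if $k=3$, and the conjugate $\bar m_i$ if $k=2$.

If $n=2$, put
\[
\sigma(m)=\bigl(N(m_1),\,m_1^*m_2,\,m_2^*m_1,\,N(m_2)\bigr)\in W(\Lambda)\otimes H^0(L^3),
\]
and let $\phi_D$ be its image in $W(\Lambda)\otimes V$. If $n=3$, put
\[
\sigma(m)=(m_i^*m_j)_{i,j}\in H_3(\Lambda)\otimes H^0(L^2)=H_3(\Lambda)\otimes\Sym^2V.
\]
The adjoint of this matrix vanishes on $C$, and we define $\phi_D$ by $\sigma(m)^\sharp=f\phi_D$.

Changing $\theta$ or the scale multiplies $\phi_D$ by a unit. Changing $m$ by $g_0\in\GL_n(\Lambda)$ changes $\phi_D$ by the action of $g_0$ if $n=2$, and by congruence with the transposed adjugate of $g_0$ if $n=3$. An automorphism $u\in\Lambda^\times$ of $\LL$ changes both $m$ and $\theta$, and the two resulting transformations of $W(\Lambda)$ cancel.

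Any two frames have locally isomorphic sheaves. So these transformations give well-defined transition maps satisfying the cocycle condition. They glue the modules $W(\Lambda)$ to a bundle $W_D$, and the elements $\phi_D$ to a section of $V\otimes W_D$.

\begin{lemma}\label{weicase}
Let $C$ be given by a Weierstrass equation, and let $L=\OO(nO)$. In a suitable frame, $\phi_D$ is the normal form $\phi_\xi$ of \eqref{nf3} or \eqref{nf2} for the element $\xi\in\Lambda$. Moreover $\sigma(m)=\phi_\xi^\sharp$ if $n=3$, and $\sigma(m)=\rho(\phi_\xi,\eta)$ if $n=2$.
\end{lemma}

\begin{proof}
We set $z=1$ and take $\LL\otimes L=I((n+1)O)$.

If $n=3$, then $I=(x-r,\,y-\bar\xi)$. Take $m=(x(x-r),\ \bar\xi-y,\ r-x)$, and define $\theta$ by the equation $r-x$ of $-D$. The entries of $\sigma(m)$ are $\bar m_im_j/(r-x)$. Using $n_\Lambda(y-\xi)=(x-r)(x^2-\ell)$ on $C$, we find
\[
\sigma(m)=\begin{pmatrix}x^2(r-x)&x(y-\bar\xi)&x(x-r)\\ x(y-\xi)&\ell-x^2&\xi-y\\ x(x-r)&\bar\xi-y&r-x\end{pmatrix}=\phi_\xi^\sharp .
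\]
Therefore $\sigma(m)^\sharp=f\phi_\xi$.

If $n=2$, then $I=(x-\xi,\,\eta-d)$. Take $m=(x-\xi,\ d-\eta)$, and define $\theta$ by $\eta-d$. With $c=x-\xi$ we have $N(c)=\eta(\eta-d)$, so
\[
\sigma(m)=\bigl(\eta,\ -c^\sharp,\ (\eta-d)c,\ -(\eta-d)^2\bigr).
\]
This is $\rho(\phi_\xi,\eta)$ by \eqref{rhoval}, and its coefficient of $\eta$ is $\phi_\xi$.
\end{proof}

\subsection{Bijections}

Let $\cC$, $\cB$ and $\cX$ be the stacks of pairs $(C,L)$, of triples, and of admissible tensors. The first and third are quotients of open subsets of affine spaces by smooth groups, and $\cB\to\cC$ is a bundle of affine spaces. So all three are smooth over $\Z$, with irreducible fibres.

A superscript $\circ$ will denote the open substack obtained by removing the cuspidal curves of characteristic $n$. Its complement is a proper closed substack of the fibre at $n$. For $\cX$ this follows by taking $X=0$ in the normal forms for $y^2+y=x^3$ or $y^2=x^3+x$. The complement thus has codimension at least two. We use two consequences of these definitions.

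\begin{enumerate}
\item[(H)] Let $\mathcal Z$ be $\cB$ or $\cX$. Any section over $\mathcal Z^\circ$ of an affine morphism to $\mathcal Z$ extends uniquely to $\mathcal Z$. This is Hartogs' lemma on a smooth atlas.
\item[(W)] Every object of $\cC^\circ$ is locally a Weierstrass curve with $L=\OO(nO)$. Indeed, the smooth locus of $C$ is $\mathrm{Pic}^1$, and multiplication by $n$ from $\mathrm{Pic}^1$ to $\mathrm{Pic}^n$ is faithfully flat when no fibre is additive of characteristic $n$.
\end{enumerate}

\begin{lemma}\label{curve}
The curve of $\phi_D$ is canonically $(C,L)$. In the setting of Lemma~\ref{weicase}, the identification is the one given by the normal form.
\end{lemma}

\begin{proof}
If $n=3$, we must show that $N(\phi_D)$ is a unit multiple of $f$. This holds over $\cB^\circ$ by (W) and Lemma~\ref{weicase}, and so over $\cB$ by (H).

If $n=2$, consider the isomorphisms between the two double covers under which $\rho(\phi_D,y)$ becomes a constant unit multiple of $\sigma(m)$. The transition maps are similitudes, so this condition does not depend on the frame. Such isomorphisms are parametrized by a scheme affine over $\cB$.

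In the Weierstrass case Lemma~\ref{weicase} provides one. It is unique: suppose that $\rho(\phi_\xi,\alpha\eta+t)=\alpha'\rho(\phi_\xi,\eta)$. The second coordinate gives $\alpha'=1$, and the first then gives $\alpha=1$ and $t=0$. So the isomorphism descends to $\cB^\circ$ by (W), and extends to $\cB$ by (H).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first prove (c) for twisted points. By Lemmas~\ref{frame3} and~\ref{frame2}, a twisted point is locally of the form $\iota_X$ in \emph{any} given frame. Suppose that $g\iota_X=\iota_{X'}$ with $g\in G$. Then $g$ fixes all elements with scalar entries. So $g\in H$, by Lemmas~\ref{jordan}(b) and~\ref{coord} if $n=3$, and by Lemma~\ref{levi} if $n=2$. Also $gX=X'$. Thus, given a frame, the stack of twisted points is the quotient by $H$ of the scheme of $A$-points, which is (c).

Let $\cY$ be the stack of triples with a twisted point $\iota$. The map $\iota$ multiplies the norm by a unit if $n=3$, and is a similitude if $n=2$. By Lemma~\ref{curve}, the curve of $\iota(\phi_D)$ is therefore $(C,L)$. We obtain a morphism $\Phi:\cY\to\cX$ over $\cC\times BG$, and (a) and (b) say that $\Phi$ is an isomorphism.

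Fix a Weierstrass equation over any ring, cuspidal or not, with $L=\OO(nO)$. Given a tensor with this curve, we can locally trivialize its torsor so that its equation is exactly $f$, up to $y\mapsto y+t$ when $n=2$. This is possible because $G$ contains the scalars. The remaining group is $G^1$. By Propositions~\ref{normal3} and~\ref{normal2}, the stack of such tensors is the quotient by $H$ of the scheme of pairs $(D,X)$. By (c), so is the corresponding fibre of $\cY$. By Lemmas~\ref{weicase} and~\ref{curve}, $\Phi$ matches the two descriptions, since $\iota_X(\phi_\xi)=\phi_X$. So $\Phi$ is an isomorphism over Weierstrass curves, and hence over $\cC^\circ$ by (W).

It remains to treat cusps in characteristic $n$. We claim that $\Phi$ is affine. Given a frame, the twisted points $W(\Lambda)\to W$ depend only on $\Lambda$. We may therefore compute them using the Weierstrass curve $E$ in place of $C$. They correspond to the tensors with curve $E$, trivialized torsor and line section $D$. These form a closed subscheme of the affine scheme of all tensors with curve $E$ and trivialized torsor. Hence $\cY$ is affine over $\cB\times BG$, and so over $\cC\times BG$. Since $\cX$ is also affine over $\cC\times BG$, the claim follows.

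By (H), the inverse of $\Phi$ over $\cX^\circ$ extends to a section $\Psi:\cX\to\cY$. The equality $\Psi\Phi=\mathrm{id}$ holds on a closed substack of $\cY$ that contains $\cY_\Q$. So it suffices to show that every object of $\cY$ is locally pulled back from a scheme flat over $\Z$.

Locally $C$ has a smooth section $O$, and hence a Weierstrass equation. By \eqref{nf3} and \eqref{nf2}, the choices of equation, line section and $A$-point are parametrized by an affine space over $\Z$, with coordinates $(r,\ell,X)$ or $(\lambda,\mu,d,X)$. The class of $L$ is given by a further point of the smooth locus of $C$, and a frame exists \'etale locally. The resulting parameter scheme is smooth over $\Z$, as required.
\end{proof}

\begin{remark}\label{sharp}
Consider the Rubik's cubes $\diag(x,y,z)+\varepsilon zE_{12}$, which all have the curve $xyz=0$. Those with $\varepsilon\ne0$ are equivalent under $\SL_3\times\SL_3$. They are not equivalent to the cube with $\varepsilon=0$, since they have rank one at two points of $\mathbb P^2$ rather than three. So the tensors with this curve cannot be parametrized by a separated scheme, as they are by $E\setminus\{O\}$ for an integral curve.
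\end{remark}

\section{Specializations}\label{sec:spec}

\subsection{Commutative algebras}

\begin{proof}[Proof of Theorem~\ref{classical}]
Here $H=1$ and $A=\Z^s$ as a ring. The group $\GL_n(A)$ acts on $W$ through $G$, and $\iota_Xg_0=g_0(X)\iota_X$ for $g_0\in\GL_n(\Lambda)$. So $X$ does not depend on the frame, and twisted points are simply $A$-points. This proves the first statement.

The group $G$ is an extension of $\PGL_n^s$ by $\Gm$. Over a field, the torsor of a tensor is therefore trivial exactly when $s$ Severi--Brauer varieties are trivial. Up to duality, these are the projective spaces of sections of $\LL\otimes L$ at the $s$ points of $D$ defined by $X$. Their Brauer classes are the obstructions to representing those points by sheaves on $C$. The points exhaust $D_{\rm red}$, and $\mathrm{Br}(D)=\mathrm{Br}(D_{\rm red})$. So the torsor is trivial exactly when $D$ is unobstructed.
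\end{proof}

\subsection{The groups $E_6$ and $E_7$}

Let $J=H_3(\mathbb O)$, with its subalgebra $M_3=H_3(\Z\times\Z)$, and let $\Gamma=\Gamma(J)$. We use the following facts, which hold over every field $K$.
\begin{enumerate}
\item[(i)] The group $\Gamma(K)$ is transitive on the invertible elements of $J_K$; equivalently, the isotopes of the split Albert algebra are split \cite{GPR}.
\item[(ii)] Any two unital embeddings into $J_K$ of a $K$-form of the Jordan algebra $M_3$ are conjugate under $F_4(K)$. This is the Skolem--Noether theorem \cite{PST,Pe}.
\item[(iii)] Every such form embeds in $J_K$.
\end{enumerate}
Fact (iii) also follows from \cite{Pe}. Write the form as the symmetric elements of a degree $3$ algebra with unitary involution $(B,\tau)$. There is an invertible symmetric $u$ for which the twisted involution $\tau^u$ is distinguished. Replacing $u$ by $u^3/N(u)$, we may assume that $N(u)=1$. The second Tits construction $J(B,\tau,u,1)$ contains the given form. It is reduced because $1$ is a norm, and its octonion algebra is split because $\tau^u$ is distinguished.

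Let $K_s$ be a separable closure of $K$.

\begin{lemma}\label{descent}
Let $K$ be infinite, and let $J_1$ be a $9$-dimensional $K$-vector space. Let $\mathcal E$ be a Galois-stable $\Gamma(K_s)$-orbit of linear maps $J_1\otimes K_s\to J_{K_s}$, one of which has image $M_3$. Then the members of $\mathcal E$ defined over $K$ form exactly one $\Gamma(K)$-orbit.
\end{lemma}

\begin{proof}
Choose $b\in J_1$ with invertible images. By (i), it suffices to consider the members with $b\mapsto1$, up to $F_4(K)$. Over $K_s$ these form one $F_4(K_s)$-orbit. The image of each is a subalgebra isomorphic to an isotope of $M_3$, and so to $M_3$. They all induce the same algebra structure on $J_1\otimes K_s$, which is therefore defined over $K$. By (ii) over $K_s$, they are all the embeddings of this algebra. Now apply (ii) and (iii) over $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exc}]
Fix a triple over $K$ with $D$ \'etale. By Theorem~\ref{main}, we must show that the twisted points $\iota:W_D\to W$ defined over $K$ form exactly one $G(K)$-orbit.

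Over $K_s$ there is a frame, and $\chi$ has distinct roots. So $H(K_s)$ is transitive on the $A$-points, and the twisted points form one $G(K_s)$-orbit. A representative $\iota_0$ is the inclusion $M_3\subset J$ in line 18, with stabilizer $\SL_3$. In line 12 it is induced by the diagonal $K_s^3\subset J$, and has stabilizer $\mathrm{Spin}_8$. These groups are connected, so Lang's theorem settles the case of finite $K$. For infinite $K$, line 18 follows from Lemma~\ref{descent}.

It remains to treat line 12 with $K$ infinite. Put $e=(1,0,0,0)$, and say that a vector has \emph{rank one} if it lies in the orbit of $e$. The image of each $\iota$ is nondegenerate for $\langle\,,\rangle$, so there is an orthogonal projection $\pi_\iota:W\to W_D$. Call $w\in W_D$ \emph{good} if $q(w)\ne0$. A \emph{pair over $w$} is a twisted point $\iota$ with a rank one vector $\ell$ such that $\pi_\iota(\ell)=w$.

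\medskip\noindent
\emph{Step 1: over $K_s$, the pairs over a good $w$ form one $G(K_s)$-orbit, and one of them has stabilizer $\SL_3$ with fixed space $W(M_3)$.}

The good vectors form one orbit under $\GL_2(K_s)^3$, which preserves the set of twisted points. So we may take $w=(1,0,-(1,1,0),1)$ and $\iota=\iota_0$. Then $\ell=\tau_+(v)e$, where $v$ has zero diagonal. For such $v$, with off-diagonal entries $u_i$,
\begin{equation}\label{proj}
\pi_{\iota_0}(\tau_+(v)e)=\bigl(1,\ 0,\ -(n_A(u_i))_i,\ t_A(u_1u_2u_3)\bigr),
\end{equation}
where $n_A$ and $t_A$ are the octonion norm and trace. Using $\mathrm{Spin}_8$ we can make $u_1=u_2=1$. Then $u_3$ is an idempotent of trace one. The group $G_2(K_s)$ is transitive on these idempotents. The stabilizer is $\SL_3$, whose fixed subalgebra in $\mathbb O$ is $K_s\times K_s$.

\medskip\noindent
\emph{Step 2: if $w\in W_D(K)$ is good, the pairs over $w$ defined over $K$ form exactly one $G(K)$-orbit.}

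To each pair over $K_s$ attach the fixed space of its stabilizer. An element of $G(K_s)$ carrying one pair to another identifies their fixed spaces, independently of the choice of element. The fixed spaces are thus copies of a single space with a semilinear Galois action, which descends to a $20$-dimensional $K$-space $U$. Each pair gives an embedding $j:U\otimes K_s\to W_{K_s}$, and this assignment is Galois equivariant.

Choose $w'\in W_D(K)$ with $\langle w,w'\rangle\ne0$. Call a pair \emph{reduced} if $\ell=(0,0,0,*)$ and $\iota w'=(1,0,*,*)$. As in the proof of Proposition~\ref{normal2}, any pair can be reduced over its field of definition, using $\tau_+$, $\tau_-$ and scalars. If its fixed space is $W(M_3)$, we need only $\tau_\pm(u)$ with $u\in M_3$. So some reduced pair has fixed space $W(M_3)$.

By Lemma~\ref{levi}, the reduced pairs form one $\Gamma(K_s)$-orbit. Hence $j^{-1}(0,J,0,0)$ is the same for all of them, and descends to a $9$-dimensional subspace $J_1\subset U$. A reduced pair is determined by $j|_{J_1}$, because an element of $\Gamma$ fixing $M_3$ pointwise also fixes $W(M_3)$ pointwise. Lemma~\ref{descent}, applied to these restrictions, completes Step 2.

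In particular, a twisted point exists over $K$. Uniqueness now follows from the last step.

\medskip\noindent
\emph{Step 3: any two twisted points $\iota,\iota'$ over $K$ belong to $K$-rational pairs over a common good $w$.}

Fix a nonzero octonion $o$ of norm zero, and let $Z=\{u:uo=0\}$. This is a totally isotropic space of dimension $4$. The adjoint vanishes identically on each of the subspaces
\[
I=Ke_1\oplus Z[31]\oplus Ko[12],\qquad
I'=\{ce_2+(c+t_A(u))e_3+(c+u)[23]:c\in K,\ u\in Z\}.
\]
Put $\Sigma=(K,I,0,0)$ and $\Sigma'=(K,I',0,0)$. Their vectors with nonzero first coordinate have rank one. For $g,g'\in G$ consider the linear map
\[
\Sigma\oplus\Sigma'\to W_D,\qquad(\ell,\ell')\mapsto\pi_\iota(g\ell)-\pi_{\iota'}(g'\ell').
\]
We ask that it be surjective, and that its kernel contain some $(\ell,\ell')$ with nonzero first coordinates and with $\pi_\iota(g\ell)$ good. The kernels form a vector bundle over the locus of surjectivity, so this is an open condition on $(g,g')$. Since $G$ is split and $K$ is infinite, $G(K)$ is dense. If the condition holds somewhere, it therefore holds at a $K$-point, and the kernel then contains a suitable $K$-point. So it suffices to verify it over $K_s$, where we may assume that $\iota=\iota'=\iota_0$.

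Take $g=g'=\tau_+(v)$, where $v$ has zero diagonal and general entries $u_i$. The kernel contains $(e,e)$, and the vector \eqref{proj} is good, with first coordinate $1$. For $b=\sum c_ie_i+\sum b_i[jl]$, the projection of $\tau_+(v)(0,b,0,0)$ is
\[
\Bigl(0,\ (c_i)_i,\ -(n_A(u_i,b_i))_i,\ \kappa(b)-\textstyle\sum c_in_A(u_i)\Bigr),
\]
where $n_A(\cdot,\cdot)$ is the polar form and $\kappa(b)=t_A(b_1u_2u_3)+t_A(u_1b_2u_3)+t_A(u_1u_2b_3)$. We must show that the seven forms $c_i$, $n_A(u_i,b_i)$ and $\kappa$ are independent on $I+I'$.

The three forms $c_2$, $c_3$, $n_A(u_1,b_1)$ vanish on $I$. They are independent on $I'$, because $u_1$ is general and $t_A$ is nonzero on $Z$; the latter holds since $1\notin Z=Z^\perp$. The other four are independent on $I$. Indeed, $c_1$ is free and $n_A(u_3,o)\ne0$, while $n_A(u_2,\cdot)$ and $t_A(u_1\,\cdot\,u_3)$ are two general linear forms on $Z$. This proves surjectivity, and with it the theorem.
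\end{proof}

{\small
\begin{thebibliography}{ARVT}
\bibitem[AG]{AG} S.~Alsaody and P.~Gille, \emph{Isotopes of octonion algebras, $G_2$-torsors and triality}, Adv. Math. 343 (2019); arXiv:1704.05229.
\bibitem[AK]{AK} A.~Altman and S.~Kleiman, \emph{Compactifying the Picard scheme}, Adv. Math. 35 (1980).
\bibitem[ARVT]{ARVT} M.~Artin, F.~Rodriguez-Villegas and J.~Tate, \emph{On the Jacobians of plane cubics}, Adv. Math. 198 (2005).
\bibitem[BH]{BH} M.~Bhargava and W.~Ho, \emph{Coregular spaces and genus one curves}, Camb. J. Math. 4 (2016). Numbering follows arXiv:1306.4424.
\bibitem[BK]{BK} A.~Buckley and T.~Ko\v sir, \emph{Plane curves as Pfaffians}, arXiv:0805.2831.
\bibitem[BSD]{BSD} B.~Birch and H.~P.~F.~Swinnerton-Dyer, \emph{Notes on elliptic curves I}, J. reine angew. Math. 212 (1963).
\bibitem[Bu]{Bu} A.~Buckley, \emph{Indecomposable matrices defining plane cubics}, arXiv:1510.00133.
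\bibitem[CFS]{CFS} J.~Cremona, T.~Fisher and M.~Stoll, \emph{Minimisation and reduction of $2$-, $3$- and $4$-coverings of elliptic curves}, Algebra Number Theory 4 (2010).
\bibitem[FR]{FR} T.~Fisher and L.~Radi\v cevi\'c, \emph{Some minimisation algorithms in arithmetic invariant theory}, arXiv:1703.01940.
\bibitem[GPR]{GPR} S.~Garibaldi, H.~P.~Petersson and M.~Racine, \emph{Albert algebras over commutative rings}, Cambridge University Press, 2024.
\bibitem[GS]{GS} W.~T.~Gan and G.~Savin, \emph{Twisted Bhargava cubes}, Algebra Number Theory 8 (2014).
\bibitem[Ho]{Ho} W.~Ho, \emph{Orbit parametrizations of curves}, Ph.D. thesis, Princeton University, 2009.
\bibitem[Is]{Is} Y.~Ishitsuka, \emph{A positive proportion of cubic curves over $\Q$ admit linear determinantal representations}, arXiv:1512.05167.
\bibitem[Kr]{Kr} S.~Krutelevich, \emph{Jordan algebras, exceptional groups, and Bhargava composition}, J. Algebra 314 (2007).
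\bibitem[KY]{KY} R.~Kato and A.~Yukie, \emph{Rational orbits of the space of pairs of exceptional Jordan algebras}, arXiv:1603.00739.
\bibitem[LR]{LR} J.~Laga and B.~Romano, \emph{Families of curves in Vinberg representations}, arXiv:2508.09607.
\bibitem[Pe]{Pe} H.~P.~Petersson, \emph{Structure theorems for Jordan algebras of degree three over fields of arbitrary characteristic}, Comm. Algebra 32 (2004), 1019--1049.
\bibitem[Po]{Po} A.~Pollack, \emph{Lifting laws and arithmetic invariant theory}, arXiv:1609.08273.
\bibitem[PST]{PST} R.~Parimala, R.~Sridharan and M.~Thakur, \emph{A classification theorem for Albert algebras}, Trans. Amer. Math. Soc. 350 (1998).
\bibitem[Th]{Th} J.~Thorne, \emph{Vinberg's representations and arithmetic invariant theory}, Algebra Number Theory 7 (2013).
\bibitem[Vi]{Vi} V.~Vinnikov, \emph{Complete description of determinantal representations of smooth irreducible curves}, Linear Algebra Appl. 125 (1989).
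\bibitem[Wo]{Wo} M.~M.~Wood, \emph{Parametrization of ideal classes in rings associated to binary forms}, J. reine angew. Math. 689 (2014).
\end{thebibliography}}

\end{document}
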